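\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathbf q}
\DeclareMathOperator{\diag}{diag}

\title[Liouville Theorem for Quasi-Chaplygin Systems]{The Liouville Theorem for Quasi-Chaplygin Systems and Rigidity of the Integrable Suslov Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what remains of the Liouville theorem when the Chaplygin multiplier of an integrable nonholonomic system vanishes. For every completely integrable $n$-dimensional Suslov problem with an analytic potential, we prove that almost all trajectories are conditionally periodic, and that the regular invariant manifolds are tori or circle bundles over tori unless the potential has a mirror symmetry. Both assertions fail for smooth potentials, where trajectories can be dense on surfaces of genus two. If the potential is polynomial and the body is not dynamically symmetric, we show that the mirror symmetry is necessary for integrability by polynomial integrals. In every dimension, the heavy Suslov top is integrable in this sense only in the Kharlamova and Lagrange cases.
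\end{abstract}

\section{Introduction}

We first recall quasi-Chaplygin systems and their Hamiltonization, and then the Suslov problem and what is known about its integrable cases.

\subsection*{Quasi-Chaplygin Systems}

Consider a natural nonholonomic system on a manifold $N$ with a constraint distribution $D$ of rank $k\ge2$. Let the system be invariant under a Lie group $\mathfrak G$, such that $N\to Q=N/\mathfrak G$ is a principal bundle and $\dim Q=k$. If $D$ is everywhere transversal to the orbits, we have a {\it Chaplygin system}. Fedorov and Jovanovi\'c \cite{FJ} introduced {\it quasi-Chaplygin systems}, for which transversality may fail on a subvariety. In both cases the equations of motion reduce to a vector field $X$ on the $2k$-dimensional manifold $\M=(D/\mathfrak G)^*$, and $X$ preserves the energy $H$.

\subsection*{Vanishing Multiplier}

Chaplygin's method looks for a substitution $d\tau=\N dt$ which makes $X$ Hamiltonian. For a quasi-Chaplygin system one has to allow zeros of $\N$. We call a smooth function $\N$ on $Q$ a {\it multiplier} if it is nonzero on a dense set and there are a closed 2-form $\varOmega$ and a volume form $\mu$ on $\M$ such that
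\begin{equation}\label{mult}
i_X\varOmega=-\N\,dH,\qquad \varOmega^k=k!\,\N\mu .
\end{equation}
The second relation says that the invariant measure $\varOmega^k/\N$ stays smooth and nondegenerate at the zeros of $\N$. The following notion was proposed in \cite{FJ} for the Suslov problem.

\begin{definition}\label{def}{\rm
The system is {\it completely integrable} if there are smooth functions $f_1=H,f_2,\dots,f_k$ on $\M$, independent almost everywhere, which Poisson commute in the domain $\N\ne0$. A {\it regular invariant manifold} is a compact connected component of a common level set on which $df_1,\dots,df_k$ are independent.}
\end{definition}

We say that a trajectory is {\it conditionally periodic} if its closure is a torus on which $X$ is a positive smooth multiple of a linear vector field. Closed trajectories are included. If $\N$ has no zeros, the Liouville theorem gives this property on every regular invariant manifold. When $\N$ changes sign the theorem does not apply, and no replacement is given in \cite{FJ}. For the general question of what complete integrability should mean in nonholonomic mechanics, see \cite{Ko, BC}.

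\subsection*{Suslov Problem}

The main example is a rigid body in $\R^n$, $n=k+1$, which may rotate only in the planes containing an axis $\mathfrak E_n$ fixed in the body \cite{FK}. As in \cite{FJ}, we assume throughout that the inertia operator preserves the space of such rotations, and denote its restriction to that space by $J$. For the mass tensor $\diag(I_1,\dots,I_n)$ one has $J=\diag(I_1+I_n,\dots,I_k+I_n)$. The body is {\it dynamically symmetric} if $J$ is scalar. The potential $v$ depends on a unit vector $\q=(q,q_n)$ fixed in space.

Put $B=J^{-1}$, $x=J^{1/2}q$, $z=q_n$ and $p=-J^{1/2}(\omega_{1n},\dots,\omega_{kn})$, where $\omega$ is the angular velocity. Then
$$
\M=\{z^2+(Bx,x)=1\}\times\R^k\{p\},\qquad H=\tfrac12(p,p)+v(x,z),
$$
and the reduced equations of \cite{FJ} read
\begin{equation}\label{suslov}
\dot x=zp,\qquad \dot z=-u,\qquad \dot p=-z\frac{\partial v}{\partial x}+\frac{\partial v}{\partial z}Bx,\qquad u=(Bx,p).
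\end{equation}
The relations (\ref{mult}) hold with $\N=z$ and $\varOmega=\sum dp_i\wedge dx_i$. On the hemispheres $\pm z>0$, in the time $\tau$, we get a particle in the solid ellipsoid $(Bx,x)<1$ with the potentials $V_\pm(x)=v(x,\pm\sqrt{1-(Bx,x)})$. We put
$$
\Lambda=\{z=0\},\qquad \Sigma=\{z=u=0\},
$$
and call the potential {\it even} if $v(x,-z)=v(x,z)$. This is the time symmetry of \cite{FJ}.

Invariant surfaces of higher genus were found for $n=3$ by Tatarinov \cite{Ta}. Particular integrable potentials were then analyzed in \cite{AKOS, FBZ, HS} for $n=3$ and in \cite{Jo, FJ} for all $n$. In these examples, almost all trajectories on the invariant manifolds that are not tori turned out to be closed. Every integrable potential $V(x)$ on $\R^k$ gives an integrable even potential \cite{FJ, BBM}. In the opposite direction, non-integrability of the three-dimensional heavy top was studied by Ziglin \cite{Zi}, Maciejewski and Przybylska \cite{MP1, MP2}, and Mahdi and Valls \cite{MV}. I know of no earlier results of either kind for arbitrary potentials.

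\subsection*{Contents of the Paper}

In Section 2 we characterize the flows that occur on invariant manifolds of completely integrable quasi-Chaplygin systems. The zeros of the multiplier alone do little harm: without equilibria, all trajectories are conditionally periodic. With equilibria, every closed orientable manifold occurs, and so does every analytic area-preserving flow on a surface.

The Suslov problem is much more rigid. In Section 3 we prove a Liouville theorem for it, valid in every dimension and for every analytic potential (Theorem \ref{main}). It shows that the behavior observed in the examples is a general law. In Section 4 we prove that, for a body which is not dynamically symmetric, the construction from integrable potentials $V(x)$ gives {\it all} cases with a polynomial potential and polynomial integrals (Theorems \ref{rigid} and \ref{class}). We also list the polynomially integrable heavy tops in all dimensions. Finally, in Section 5 we construct smooth integrable potentials whose trajectories are dense on surfaces of genus two, so that the regularity assumptions cannot be dropped.

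\section{Integrable Quasi-Chaplygin Systems}

\subsection*{Closed Forms on Invariant Manifolds}

The Hamiltonian vector fields of the integrals may have poles at the zeros of $\N$. For this reason the action--angle theorem on folded symplectic manifolds \cite{CM2} does not apply; it requires $df_i$ to annihilate $\ker\varOmega$, which fails for the energy of (\ref{suslov}). The dual 1-forms, however, remain smooth. In the symplectic case they were used by Cardona and Miranda \cite{CM1} to reprove the Liouville theorem.

\begin{lem}\label{forms}
In the domain where $df_1,\dots,df_k$ are independent, the level manifolds carry closed 1-forms $\theta_1,\dots,\theta_k$ and a volume form $\nu$, depending smoothly on the level, such that
\begin{equation}\label{theta}
\theta_1\wedge\dots\wedge\theta_k=\N\nu,\qquad \theta_i(X)=\N\delta_{i1},\qquad i_X\nu=\theta_2\wedge\dots\wedge\theta_k .
\end{equation}
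In particular, $X$ preserves $\nu$.
\end{lem}

\noindent{\it Proof.}
The levels are Lagrangian where $\N\neq0$, so by continuity $\varOmega$ vanishes on them everywhere. Complete $f_1,\dots,f_k$ to local coordinates, put $\partial_i=\partial/\partial f_i$, and let $\theta_i$ be the restriction of $i_{\partial_i}\varOmega$ to the levels. It does not depend on the choice of coordinates. The form $d\theta_i$ is the restriction of the Lie derivative of $\varOmega$ along $\partial_i$. This is zero, because the flow of $\partial_i$ permutes the levels.

Define $\nu$ by $\mu=\pm df_1\wedge\dots\wedge df_k\wedge\nu$. With the proper sign, the two relations (\ref{mult}) give the first two relations (\ref{theta}). These imply the third where $\N\ne0$, and hence everywhere. $\Box$

\subsection*{Manifolds without Equilibria}

For $k=2$ the next statement is the classical theorem on flows with an invariant measure \cite{Ko}. The proof uses Tischler's argument \cite{Ti}; compare also the description of Lie flows in \cite{CC}.

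\begin{thm}\label{tori}
Let $L$ be a regular invariant manifold without equilibria. Then either $L$ is a torus on which $X$ is a positive multiple of a linear vector field, or $k\ge3$ and the trajectories are the fibers of a nontrivial circle bundle $L\to\T^{k-1}$.
\end{thm}

\noindent{\it Proof.}
By (\ref{theta}), the forms $\theta_2,\dots,\theta_k$ are pointwise independent, and $X$ spans their common kernel. Their cohomology classes are independent too, since an exact form on $L$ has a zero. Approximating them by closed forms with rational periods, we get a submersion $L\to\T^{k-1}$. After passing to a finite covering of the base, it is an oriented circle bundle.

If its Euler class is nonzero, then $k\ge3$, and $b_1(L)=k-1$ by the Gysin sequence. Thus the forms $\theta_2,\dots,\theta_k$ span $H^1(L,\R)$, and suitable linear combinations of them have integer periods. They define a circle bundle over $\T^{k-1}$ whose fibers are the trajectories. It is nontrivial because $b_1(L)<k$.

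Otherwise $L=\T^k$. On the universal covering, the primitives of $\theta_2,\dots,\theta_k$ define a map $g:\R^k\to\R^{k-1}$, the sum of a linear surjection $\ell$ and a periodic map. The flows of vector fields on $L$ dual to $\theta_2,\dots,\theta_k$ show that $g$ is a trivial fibration. Since $\R^k$ is contractible, each fiber is a line, that is, a single trajectory.

Let $\lambda$ be a linear function such that $(\ell,\lambda)$ is an isomorphism. The map $(g,\lambda)$ differs from it by a bounded map, so it is proper and surjective. Hence $\lambda$ runs from one infinity to the other along each trajectory. By properness and continuity the direction is the same for all trajectories, and we may assume that $\lambda\to+\infty$ as $t\to+\infty$. Let $\varphi_t$ be the flow. By compactness of $L$, there is $T>0$ with $\lambda\circ\varphi_T>\lambda$ everywhere. The closed form $\eta=\int_0^T\varphi_t^*d\lambda\,dt$ on $L$ then satisfies $\eta(X)>0$. The frame dual to $\eta,\theta_2,\dots,\theta_k$ consists of commuting fields, and its first member is $X/\eta(X)$. The theorem follows. $\Box$

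\subsection*{Realization}

In general there are no restrictions other than Lemma \ref{forms}.

\begin{thm}\label{real}
Let $L$ be a closed connected analytic $k$-manifold with an analytic volume form $\nu$ and closed analytic forms $\theta_1,\dots,\theta_k$, where $\theta_1\wedge\dots\wedge\theta_k\not\equiv0$. Then the flow defined by $i_X\nu=\theta_2\wedge\dots\wedge\theta_k$ occurs on a regular invariant manifold of an analytic completely integrable quasi-Chaplygin system.
\end{thm}

\noindent{\it Proof.}
Define $\N$ by the first relation (\ref{theta}). By Cramer's rule there are analytic fields $Y_i$ on $L$ with $\theta_j(Y_i)=\N\delta_{ij}$, and $Y_1$ is the given field. Let $\mathfrak G=\R^k$ act by translations on $N=L\times\R^k\{y\}$, and let $D$ be spanned by the fields $Y_i+\partial/\partial y_i$. Take zero potential and an invariant analytic metric in which these fields are orthonormal and orthogonal to $TL$.

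Their commutators lie in $TL=D^\perp$. Therefore the Poincar\'e--Chetayev equations say that the quasi-velocities $p_i$ are constant, and the reduced field is $\sum p_iY_i$. It satisfies (\ref{mult}) with $\varOmega=\sum dp_i\wedge\theta_i$ and $H=\frac12(p,p)$. The integrals $H,p_2,\dots,p_k$ commute, and $p=(1,0,\dots,0)$ is the required manifold. $\Box$

\medskip

Taking exact forms, we obtain every closed orientable manifold. For $k=2$, taking $\theta_2=i_X\nu$, we obtain every nonzero analytic area-preserving field $X$.

\section{Liouville Theorem for the Suslov Problem}

In view of Theorem \ref{real}, the following result depends on the particular form of the equations (\ref{suslov}). The integrals are only assumed to be smooth.

\begin{thm}\label{main}
Suppose that the Suslov problem with an analytic potential $v$ is completely integrable, and let $L$ be a regular invariant manifold.

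{\rm(i)} If $v$ is not even, then $L$ contains no equilibria. It is a torus on which $X$ is a positive multiple of a linear field, or, for $n\ge4$, possibly a circle bundle over a torus with the trajectories as fibers.

{\rm(ii)} If $v$ is even, then almost every trajectory on $L$ is either closed or conditionally periodic on a torus disjoint from $\Lambda$.

In particular, almost every trajectory in $\M$ is conditionally periodic.
\end{thm}

The last assertion follows from (i) and (ii), since by Sard's theorem almost every point lies on a regular invariant manifold.

\subsection*{Systems without the Time Symmetry}

By Theorem \ref{tori}, part (i) is a consequence of the next lemma. Its last step is close in spirit to the recovery of the boundary jet of a metric from nearly tangent geodesics \cite{LSU}.

\begin{lem}\label{equil}
If $v$ is analytic and $df_1,\dots,df_k$ are independent at an equilibrium $y$, then $v$ is even.
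\end{lem}

\noindent{\it Proof.}
Since $dH(y)\ne0$, the relations (\ref{mult}) and (\ref{suslov}) show that $y\in\Sigma$. Suppose that $v$ is not even. Then
$$
v=V_0(x)+z^{2j+1}w(x),\qquad j\ge0,
$$
where $V_0$ and $w$ are analytic, and $w\neq0$ on a dense subset of the equator $z=0$.

{\it Step 1. Near $y$ there are $2k-2$ integrals $G_a$ with independent differentials.} The determinant of the forms $\theta_i$ is $z$ times a nonvanishing function, and $dz\ne0$. Hence these forms have rank $k-1$ at $y$, and at least $k-2$ of $\theta_2,\dots,\theta_k$ are independent there. Their local primitives along the levels can be chosen smooth on $\M$, and they are integrals by (\ref{theta}). We add $f_1,\dots,f_k$ to them.

{\it Step 2. Near $y$ the field $X$ vanishes on $\Sigma$, and $j\ge1$.} In local coordinates $(G_a,\xi_1,\xi_2)$ we have $X=a_1\partial/\partial\xi_1+a_2\partial/\partial\xi_2$. The ideal of smooth functions generated by $a_1,a_2$ contains $u=-Xz$. It also contains $z$, because $i_X\varOmega=-z\,dH$ and $dH\ne0$. Thus $(z,u)=(a_1,a_2)M$ with a smooth $2\times2$ matrix $M$. The functions $a_1,a_2$ vanish at $y$, while $dz$ and $du$ are independent, so $M(y)$ is invertible. Consequently $X=0$ on $\Sigma$ near $y$. If $j=0$, then $\dot p=wBx$ on $\Sigma$, which contradicts the choice of $w$.

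{\it Step 3. Normal form of the even part.} Let $X_0$ be the field (\ref{suslov}) for the potential $V_0$. Then
$$
X=X_0+z^{2j}W,\qquad W=\sum_i\Big((2j+1)w\,(Bx)_i-z^2\frac{\partial w}{\partial x_i}\Big)\frac{\partial}{\partial p_i}.
$$
On functions of $(x,p)$ the field $X_0$ acts as $zX_{H_0}$, where $X_{H_0}$ is the Hamiltonian field of $H_0=\frac12(p,p)+V_0$ on $\R^{2k}$. For $s=1-(Bx,x)$ we have
$$
X_{H_0}s=-2u,\qquad X_{H_0}u=\kappa,\qquad \kappa=(Bp,p)-\Big(Bx,\frac{\partial V_0}{\partial x}\Big).
$$
After a small shift of $y$ along $\Sigma$, we may assume that $p$, $w$ and $\kappa$ are nonzero at $y$.

On the hypersurface $u=0$ of $\R^{2k}$ choose local coordinates $\varrho=s$ and $\eta=(\eta_1,\dots,\eta_{2k-2})$, and extend them as integrals of $X_{H_0}$. In the coordinates $(\varrho,u,\eta)$ we have $\partial s/\partial u=-2u/\kappa$. Hence $\varrho=s+\sigma\tilde u^2$, where $\sigma$ is the sign of $\kappa$ and $u=\lambda\tilde u$ with a smooth positive function $\lambda$. The functions $(z,\tilde u,\eta)$ are coordinates on $\M$ near $y$. Since $X_0$ preserves $\eta$ and $z^2+\sigma\tilde u^2$, and $X_0z=-u$, we find
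$$
X_0=\lambda\mathcal R,\qquad \mathcal R=-\tilde u\frac{\partial}{\partial z}+\sigma z\frac{\partial}{\partial\tilde u}.
$$

{\it Step 4. The drift along $\Sigma$.} A local integral $G$ of $X$ satisfies $\mathcal RG=-\lambda^{-1}z^{2j}WG$. Restrict this identity to the surface $\eta=\eta(y)$, and let $G^{(m)}$ be the Taylor term of $G$ of degree $m$ in $(z,\tilde u)$. Then
$$
\mathcal RG^{(1)}=0,\qquad \mathcal RG^{(2j)}=-\lambda(y)^{-1}(WG)(y)\,z^{2j}.
$$
The first equation gives $G^{(1)}=0$, so $dG(y)$ is a combination of the $d\eta_a$. Next, $z=e_++e_-$, where $e_\pm$ are complex linear forms which are eigenvectors of $\mathcal R$ with opposite eigenvalues. The monomial $e_+^je_-^j$ occurs in $z^{2j}$, but in no element of the image of $\mathcal R$. Therefore $(WG)(y)=0$.

Applying this to the integrals of Step 1, we get $W\eta_a=0$ at $y$ for all $a$. Also $Ws=0$. The $2k-1$ independent covectors $ds,d\eta_a$ on $\R^{2k}$ annihilate $X_{H_0}(y)$ as well, so $W(y)$ and $X_{H_0}(y)$ are parallel. But $W(y)\ne0$ has zero $x$-component, while the $x$-component of $X_{H_0}(y)$ is $p\ne0$. This contradiction proves the lemma. $\Box$

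\subsection*{Systems with the Time Symmetry}

We now prove part (ii). The involution $z\mapsto-z$ reverses $X$, and its fixed set is $\Lambda$. As observed in \cite{FJ}, a nonstationary trajectory that meets $\Lambda$ twice is therefore closed. On $\Lambda$ we have $X=-u\,\partial/\partial z$, so such intersections are transversal. By the Poincar\'e recurrence theorem, almost every trajectory on $L$ that meets $\Lambda$ is closed. It remains to consider recurrent trajectories which stay, say, in the domain $z>0$.

From $Xf_i=0$ we get $\partial f_i/\partial z=0$ on $\Lambda\setminus\Sigma$, and so on $\Lambda$. Thus $\partial/\partial z$ is tangent to $L$ along $L\cap\Lambda$. This vector lies in $\ker\varOmega$, hence in the kernel of all $\theta_i$. Let $g=(g_1,\dots,g_k)$ be local primitives of the forms $\theta_i$ on $L$. The Jacobian of $g$ vanishes simply on $L\cap\Lambda$, and the kernel of $dg$ is transversal to this hypersurface. So $g$ has a Whitney fold there.

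It follows that the maps $g$ are charts on $L_+=L\cap\{z\geq0\}$ which make it a compact manifold with smooth boundary, and the transition maps are translations of $\R^k$. Attaching a collar, we embed $L_+$ in an open manifold $L'$ with such an atlas. By (\ref{theta}), the motion in the time $\tau$ is the translation flow $\partial/\partial g_1$.

Let $K$ be the compact set of points whose $\tau$-trajectories in $L'$ stay in $L_+$ for all $\tau\in\R$. The recurrent trajectories under consideration lie in $K$, because $\int z\,dt$ diverges along them in both directions. For all sufficiently small $a\in\R^k$, the translate $y+a\in L'$ is defined for every $y\in L_+$, and the translation commutes with the flow. Hence the $\tau$-flow is complete and isometric on a neighborhood of $K$. The closure of the trajectory of $y\in K$ is compact, so it is a torus with a linear flow.

Suppose that this torus contains a boundary point $b$ of $L_+$, with the outer unit normal $\mathbf n$. For all small $a$ in the cone $(a,\mathbf n)>|a|/2$ we have $b+a\notin L_+$. The trajectory of $y+a$ accumulates at $b+a$, and so $y+a\notin K$. Thus $y$ is not a density point of $K$. By Lebesgue's theorem, for almost all $y\in K$ the torus lies in the domain $z>0$, where $X=z\,\partial/\partial g_1$. Theorem \ref{main} is proved. $\Box$

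\section{Integrable Potentials}

A {\it polynomial integral} is an integral which is polynomial in $p$, with smooth coefficients on the sphere. No bound on its degree is imposed.

\begin{thm}\label{rigid}
Suppose that the body is not dynamically symmetric, $v$ is smooth, and
$$
v(x,z)-v(x,-z)=2z\,w(x)
$$
with a nonzero polynomial $w$. Then the Suslov problem does not have $n-1$ independent commuting polynomial integrals. In particular, for $n=3$ every polynomial integral is dependent on the energy.
\end{thm}

We average over the fast motions and then study the result near the complex cone $(Bp,p)=0$. The passage to leading terms and complex singularities goes back, in the case of billiards, to Bolotin \cite{Bo}.

\subsection*{Averaging}

Write (\ref{suslov}) as
$$
X=Z-\sum_i(Y_iv)\frac{\partial}{\partial p_i},\qquad Z=\sum_i p_iY_i,\qquad Y_i=z\frac{\partial}{\partial x_i}-(Bx)_i\frac{\partial}{\partial z}.
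$$
The homogeneous components $F_j$ of a polynomial integral $F$ satisfy
\begin{equation}\label{chain}
ZF_j=\sum_i(Y_iv)\frac{\partial F_{j+2}}{\partial p_i}.
\end{equation}
In particular, its leading part $\Phi=F_d$ satisfies $Z\Phi=0$.

A nonstationary trajectory of $Z$ is closed. It runs along a chord $x+sp$ of the ellipsoid on the upper hemisphere and returns along the same chord on the lower one, with $\dot s=z$. Hence a solution of $Z\Phi=0$ of degree $d$ in $p$ is the same on both hemispheres, and is a Killing tensor of the Euclidean metric. It is well known that such a tensor is a polynomial in $(x,p)$ of degree at most $d$ in $x$ \cite{Th}.

Put
$$
\beta=(Bp,p),\qquad \delta=u^2+\beta\big(1-(Bx,x)\big).
$$
The line $x+sp$ meets the open ellipsoid exactly when $\delta>0$. Extend $U=V_+-V_-$ by zero outside the ellipsoid, and consider its X-ray transform
$$
R(x,p)=\int_\R U(x+sp)\,ds .
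$$

\begin{lem}\label{xray}
Under the assumptions of Theorem \ref{rigid}, in the domain $\delta>0$ we have
\begin{equation}\label{R}
R^2=P/\beta^b,\qquad P=\delta^2G^2,
\end{equation}
where $b>0$ is an integer and $G\in\R[x,p]$ is not divisible by $\beta$. The leading part $\Phi$ of every polynomial integral satisfies $\{R,\Phi\}=0$.
\end{lem}

\noindent{\it Proof.}
Along the chord, $z^2=\delta/\beta-\beta(s+u/\beta)^2$. Substituting $s=(-u+t\sqrt\delta)/\beta$, we get
$$
R=\frac{2\delta}{\beta^{3/2}}\int_{-1}^1\sqrt{1-t^2}\;w\Big(x+\frac{-u+t\sqrt\delta}{\beta}\,p\Big)dt .
$$
The odd powers of $\sqrt\delta$ drop out, and $R\not\equiv0$ because the X-ray transform is injective \cite{He}. After cancelling powers of $\beta$ we obtain $R=\delta G\beta^{-b/2}$, with $\beta\nmid G$ and an integer $b$. Since $R$ is homogeneous of degree $-1$ in $p$, we have $b>0$.

Now integrate (\ref{chain}) with $j=d-2$ over a closed trajectory of $Z$. On the hemispheres $Y_iv=z\,\partial V_\pm/\partial x_i$, and they are traversed in opposite directions. Therefore
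$$
\int_\R\{U,\Phi\}(x+sp,p)\,ds=0 .
$$
The map $(x,p)\mapsto(x+sp,p)$ is canonical and preserves $\Phi$. So the integrand is the bracket of the function $U(x+sp)$ with $\Phi$. As $U$ vanishes at the ends of the chord, the integral equals $\{R,\Phi\}$. $\Box$

\subsection*{The Algebraic Obstruction}

Let $\mathcal A\subset\R[x,p]$ be the algebra of polynomials which Poisson commute with the rational function (\ref{R}).

\begin{lem}\label{alg}
If $B$ is not scalar, then $\mathcal A$ does not contain $k$ algebraically independent commuting elements.
\end{lem}

\noindent{\it Proof.}
The positive definite form $\beta$ is irreducible over $\R$, so $\mathcal O=\R[x,p]/(\beta)$ is a domain. Since $\delta=u^2$ in $\mathcal O$, the class of $P$ is a nonzero multiple of $u$. For $\Phi\in\mathcal A$ we have $\beta\{\Phi,P\}=bP\{\Phi,\beta\}$, whence
\begin{equation}\label{tangent}
\{\Phi,\beta\}=0\quad\text{in }\mathcal O .
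\end{equation}

This means that the class of $\Phi(x+sBp,p)$ in $\mathcal O[s]$ does not depend on $s$. The same substitution takes $u$ to $u+s(Bp,Bp)$. Here $(Bp,Bp)\neq0$ in $\mathcal O$, because $B$ is not scalar. Degrees in $s$ add under multiplication, so {\it no element of $\mathcal A$ is a nonzero multiple of $u$ in $\mathcal O$}.

We claim that the map $\mathcal A\to\mathcal O$ is injective. Otherwise $\mathcal A$ contains $\Phi=\beta^j\Psi$, with $j\ge1$ and $\beta\nmid\Psi$. Then the polynomial
$$
\Phi^b(R^2)^j=\Psi^bP^j
$$
belongs to $\mathcal A$ and is a nonzero multiple of $u$ in $\mathcal O$, a contradiction.

Suppose that $\Phi_1,\dots,\Phi_k\in\mathcal A$ commute and are algebraically independent. Their classes in $\mathcal O$ are then algebraically independent. Hence $d\Phi_1,\dots,d\Phi_k,d\beta$ are linearly independent at some complex zero of $\beta$. By (\ref{tangent}), they span there an isotropic subspace of dimension $k+1$ in a symplectic space of dimension $2k$. This is impossible. $\Box$

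\medskip

\noindent{\it Proof of Theorem \ref{rigid}.}
We use a counting form of Ziglin's lemma \cite{Zi2}. Suppose that there are $k$ independent commuting polynomial integrals. Let $\mathcal F_d$ be the space of those polynomials in the integrals whose degree in $p$ is at most $d$. Counting monomials, we get $\dim\mathcal F_d\ge cd^k$ for large $d$, with $c>0$.

The leading parts of the elements of all $\mathcal F_d$ span a Poisson commutative subalgebra $\mathcal G\subset\mathcal A$. By Lemma \ref{alg}, its transcendence degree $r$ is less than $k$. Choose an affine $r$-plane in $\R^{2k}$ on which a transcendence basis of $\mathcal G$ remains independent. The restriction to this plane is injective on $\mathcal G$. Indeed, every nonzero element of $\mathcal G$ satisfies a polynomial equation over the basis with a nonzero constant term.

The leading parts of the elements of $\mathcal F_d$ have total degree at most $2d$, and they span a space of the same dimension as $\mathcal F_d$. Therefore $\dim\mathcal F_d\le\binom{2d+r}{r}=O(d^{k-1})$, a contradiction. $\Box$

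\subsection*{Polynomial Potentials}

If $v$ is a polynomial, then every polynomial integral is a polynomial in all the variables $(x,z,p)$. To see this, note that the $Y_i$ are infinitesimal rotations of the sphere $\{\q\}$. Thus $Z$ commutes with the decomposition into spherical harmonics. If $F_{j+2}$ is a polynomial, then by (\ref{chain}) all harmonics of $F_j$ of high order are annihilated by $Z$. They are then polynomials of degree at most $j$ in $x$, and so they vanish. The assertion follows by descending induction.

\begin{thm}\label{class}
Let $v$ be a polynomial and let the body be not dynamically symmetric. The Suslov problem is completely integrable by polynomial integrals if and only if $v=V(x)$ is even and the Hamiltonian $\frac12(p,p)+V(x)$ is Liouville integrable on $\R^{2k}$ by polynomials.
\end{thm}

\noindent{\it Proof.}
Sufficiency is the observation of \cite{FJ}. Conversely, $v$ is even by Theorem \ref{rigid}. Each integral is then even in $z$ on the open set of trajectories that cross $\Lambda$. Being a polynomial, it is even everywhere, that is, it is a polynomial in $(x,p)$. $\Box$

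\medskip

For example, every potential $V(x)$ of degree two is separable. So for such a body the potential $v=\frac12(K\q,\q)+(C,\q)$ is polynomially integrable exactly when $\mathfrak E_n$ is an eigenvector of the symmetric matrix $K$ and $C\perp\mathfrak E_n$.

\subsection*{The Heavy Top}

For a linear potential we can treat symmetric bodies as well. In the case $n=3$, non-integrability results for wider classes of integrals are contained in \cite{Zi, MP1, MP2, MV}.

\begin{thm}\label{heavy}
For every $n\ge3$, the Suslov problem with $v=\alpha z+(C,x)$ is completely integrable by polynomial integrals if and only if $\alpha=0$ (the Kharlamova case), or $J$ is scalar and $C=0$ (the Lagrange case).
\end{thm}

\noindent{\it Proof.}
Both cases are integrable \cite{Jo, FJ}. In the first, the variables $x_i$ separate. In the second, one takes $H$ and $\sum_{i<j\le l}(x_ip_j-x_jp_i)^2$ for $2\le l\le k$. By Theorem \ref{rigid}, it remains to exclude the case where $J$ is scalar, $\alpha\neq0$ and $C\ne0$. After a scaling and a rotation,
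$$
B=\mathrm{Id},\qquad v=\rho(z\cos\phi_0+x_1\sin\phi_0),\qquad \rho>0,\quad \sin2\phi_0\ne0 .
$$

We use the theorem of Morales-Ruiz and Ramis \cite{MR} in the following form. If a holomorphic Hamiltonian system has a complete set of independent commuting meromorphic integrals near a nonstationary phase curve, then the identity component of the Galois group of the variational equation is abelian. Consequently, its monodromy group has an abelian subgroup of finite index. Our integrals are polynomials in $(x,z,p)$, so this applies to the complexified domain $z\neq0$.

On the invariant surface $x_j=p_j=0$, $j\ge2$, put $x_1=\sin\phi$, $z=\cos\phi$ and $\zeta=e^{i(\phi-\phi_0)}$. At an energy $h\ne\pm\rho$ we have
$$
\dot\zeta^2=\rho\zeta^3-2h\zeta^2+\rho\zeta .
$$
The phase curve is an elliptic curve with two punctures $\zeta=0,\infty$. The normal variational equation consists of $k-1$ copies of
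$$
\ddot\eta=\alpha z(t)\,\eta,\qquad \eta=\delta p_j .
$$
Its monodromy lies in $SL(2,\mathbb C)$. It is affected neither by the time substitution nor by the removal of the points $z=0$. Near the punctures, with $t$ measured from the puncture, $\alpha z\sim(1+e^{\pm2i\phi_0})/t^2$. So the exponents $s$ and $1-s$ satisfy $s(s-1)=1+e^{\pm2i\phi_0}$ and are not real. The eigenvalues of the local monodromies are therefore off the unit circle.

An abelian subgroup of finite index would contain a power of a local monodromy. It would then be diagonal in some basis of solutions $\eta_1,\eta_2$, and $\eta_1\eta_2$ would have finitely many branches. Near a puncture, each branch is a combination of three series with the exponents $2s$, $1$ and $2-2s$. Finite branching leaves only the exponent $1$. The product of all branches is thus a nonzero holomorphic function on the compact curve which vanishes at the punctures. This is impossible. $\Box$

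\medskip

Let us state the limits of this section. Integrals which are not polynomial in $p$ are not covered, nor are dynamically symmetric bodies with nonlinear potentials. Theorem \ref{class} reduces the remaining polynomial cases to the classical problem of listing integrable potentials on $\R^k$, which we do not address.

\section{Dense Trajectories on Surfaces of Genus Two}

The following example shows that Theorems \ref{main} and \ref{rigid} fail for general smooth potentials. The dynamics is of the kind known for pseudo-integrable billiards \cite{RB}.

\begin{thm}\label{genus}
For $n=3$ and every $J$ there is a smooth potential with the following properties. The Suslov problem has an additional integral linear in $p$. A set of positive measure in $\M$ is filled with regular invariant surfaces of genus two, on which every nonstationary trajectory is dense.
\end{thm}

\noindent{\it Proof.}
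Choose a point $x^0$ inside the ellipse and close to its boundary. The distance from $x^0$ to the points of the boundary then has a unique nondegenerate minimum $b$. Let $r=|x-x^0|$, and let $\chi\ge0$ be a nonzero smooth function supported in $(b/3,2b/3)$. The formulas
$$
V_\pm=\tfrac12r^2+\epsilon_\pm\chi(r)
$$
define a smooth potential $v$, because $V_+=V_-$ near the boundary. The angular momentum $m$ about $x^0$ is an integral.

Consider the levels $m=r_1r_2$, $2H=r_1^2+r_2^2$, where $b/6<r_1<b/4$ and $b<r_2<b+\epsilon_0$. Let $|\epsilon_\pm|<\epsilon_0$, with $\epsilon_0$ small. For each potential $V_\pm$, regarded on the whole plane, such a level is a Liouville torus $T_\pm$ over the annulus $r_1\le r\le r_2$. The angle between successive apocenters is $\alpha_\pm=\alpha(\epsilon_\pm)$, where
$$
\alpha(\epsilon)=2\int_{r_1}^{r_2}\frac{m\,dr}{r^2\sqrt{2H-r^2-m^2/r^2-2\epsilon\chi(r)}},\qquad \alpha'(\epsilon)>0 .
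$$

The two tori coincide near the apocenters. There we use as coordinates the time $\tau$ from the apocenter and the polar angle $\phi$ of the apocenter. For $r_2=b$, the function $(Bx,x)$ on the torus has a unique nondegenerate maximum, equal to $1$. So, for small $\epsilon_0$, the set $(Bx,x)>1$ is a strictly convex disc $\mathcal D$ in the coordinates $(\tau,\phi)$. Let $l$ be the length of its projection to the $\phi$-axis. Neither $\mathcal D$ nor $l$ depends on $\epsilon_\pm$.

The level $L\subset\M$ is obtained by gluing $T_+\setminus\mathcal D$ and $T_-\setminus\mathcal D$ along $\partial\mathcal D$. It has genus two, and it is regular because $d(Bx,x)\ne0$ on the tori along $\partial\mathcal D$. Its equilibria are the two points where $\partial\mathcal D$ is tangent to a line $\phi=\mathrm{const}$. By strict convexity they are nondegenerate saddles.

A trajectory keeps its value of $\phi$ when it crosses $\Lambda$. Each radial oscillation adds $\alpha_+$ to $\phi$ on $T_+$. On $T_-$, where $\tau$ decreases, each oscillation subtracts $\alpha_-$. Hence a closed trajectory or a saddle connection yields a relation
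\begin{equation}\label{res}
n_+\alpha_+-n_-\alpha_-\in\{0,l,-l\}+2\pi\mathbb Z
\end{equation}
with nonnegative integers $n_\pm$, not both zero. For fixed $(r_1,r_2)$, the pairs $(\epsilon_+,\epsilon_-)$ satisfying some relation (\ref{res}) form a null set, since $\alpha'>0$. By Fubini's theorem we can fix $\epsilon_\pm$ so that no such relation holds for almost all $(r_1,r_2)$.

Finally we apply Maier's theorem \cite[Section 14.6]{KH}. It implies that if an area-preserving flow on a closed oriented surface has only nondegenerate saddles as equilibria, and has no closed trajectories and no saddle connections, then all its nonstationary trajectories are dense. The theorem is proved. $\Box$

\end{document}
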